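\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\bE{\mathbb E}
\newcommand\bR{\mathbb R}
\newcommand\bT{\mathbb T^d}
\newcommand\cI{\mathcal I}
\newcommand\cS{\mathcal S}
\newcommand\cY{\mathcal Y}
\newcommand\cG{\mathcal G}
\newcommand\cU{\mathcal U}
\newcommand\dl{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\allowdisplaybreaks

\title{Weak convergence of finite element approximations of quasilinear stochastic parabolic equations with L\'evy noise}
\author{Claude}
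\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the weak order is twice the strong order for a class of stochastic partial differential equations whose leading operator is nonlinear. The uniformly parabolic equation $\dl X=\Delta\beta(X)\,\dl t+\sigma(X)\,\dl L$ on the torus is discretized by lumped finite elements and the backward Euler method. For additive L\'evy noise of regularity $\gamma\in(0,1]$, and for multiplicative Gaussian noise of regularity $\gamma\in[1/2,1]$, the strong error in the maximum norm is $O((h^2+\tau)^{\gamma/2-\delta})$ and the weak error is $O((h^2+\tau)^{\gamma-\delta})$ for every $\delta>0$. Multiplicative space-time white noise in one dimension is included. We also show that the Hilbert--Schmidt condition of the linear theory is not sufficient: under it, the best possible weak and strong orders can coincide. The proofs resample the noise on short time intervals and use neither Kolmogorov equations nor Malliavin calculus.
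\end{abstract}

\section{Introduction}

Let $\bT=(\bR/\mathbb Z)^d$ and let $L$ be a square-integrable, mean-zero L\'evy process in $H^{-1}(\bT)$, possibly with a Gaussian part. Consider the equation
\begin{equation}\label{eq:main}
\dl X(t)=\Delta\beta(X(t))\,\dl t+\sigma(X(t))\,\dl L(t),\quad t\in[0,T];\qquad X(0)=X_0,
\end{equation}
where $\beta,\sigma:\bR\to\bR$ act pointwise and $\beta'$ is bounded above and away from zero. The diffusivity in $\Delta\beta(X)=\operatorname{div}(\beta'(X)\nabla X)$ thus depends on the solution. For a finite element approximation $\tilde X(T)$ with mesh size $h$ and time step $\tau$ we study the weak error
\[
e(T):=\bE\big(g(\tilde X(T))-g(X(T))\big).
\]

A guiding principle of the subject is that $e(T)$ behaves like the square of the strong error. Kov\'acs, Lindner and Schilling \cite{KLS} established it for linear equations with additive jump noise. For the heat equation they obtained $|e(T)|\le C(h^{2\gamma}+\tau^\gamma)$, up to a logarithm, from the Dirichlet version of the condition
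\begin{equation}\label{eq:HS}
\|(1-\Delta)^{(\gamma-1)/2}Q^{1/2}\|_{\mathrm{HS}}<\infty
\end{equation}
on the covariance operator $Q$ of $L$. The principle has been extended to semilinear equations with Gaussian noise \cite{Deb,AL,AKL,CJK}, and in particular to multiplicative white noise with a nonlinear coefficient \cite{BD}. It is also known for additive L\'evy noise \cite{ALi} and, more recently, for multiplicative Gaussian and Poisson noise \cite{CHLW} and for superlinear reaction terms with multiplicative noise \cite{CLW,ZZC}. In all these works the leading operator is linear. For nonlinear leading operators there are results on convergence and on strong rates, see \cite{GM,BHL,BGV}, but we know of no weak rate that exceeds the strong one.

We show that the principle holds for \eqref{eq:main}. For every $\delta>0$,
\begin{equation}\label{eq:rates}
\big(\bE\|\tilde X(T)-X(T)\|_{L^\infty}^2\big)^{1/2}\le C(h^2+\tau)^{\gamma/2-\delta},\qquad |e(T)|\le C(h^2+\tau)^{\gamma-\delta}.
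\end{equation}
The nonlinearity is not assumed to be small. The test function need only be smooth on $C(\bT)$, so it may depend on point values.

Theorem~\ref{thm:A} proves \eqref{eq:rates} for additive L\'evy noise in any dimension. Its main hypothesis, $\bE\|e^{t\Delta}L(t)\|_{L^\infty}^2\le Ct^\gamma$, is the maximum norm counterpart of \eqref{eq:HS}. Theorem~\ref{thm:M} proves \eqref{eq:rates} for multiplicative Gaussian noise with $\gamma\ge1/2$. For space-time white noise in $d=1$ it gives weak orders arbitrarily close to $1$ in space and $1/2$ in time. For noise with bounded covariance it gives $2$ and $1$.

Theorem~\ref{thm:counter} shows that \eqref{eq:HS} alone is not enough. If $\gamma<d/2$, there are a smooth $\beta$ and a noise satisfying \eqref{eq:HS} such that $X$ can be approximated strongly with order $\gamma$, while no finite element approximation has a larger weak order, even for linear test functions. The noise may be Gaussian or purely discontinuous.

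The difficulty is that the nonlinear term has the same order as the linear one, so that it cannot be handled as a perturbation of a semigroup. We compare two consecutive grids. Their difference solves a linear equation with a random H\"older continuous coefficient, and the solution kernel of this equation is bounded pathwise. Up to quadratic terms, the residual is a sum of stochastic integrals over time intervals $I$, multiplied by random coefficients. Each integral has size at most $|I|^{\gamma/2}$. Resampling the noise on $I$ changes its coefficient by at most $|I|^{\gamma/2}$ and makes the two uncorrelated. This gives the second factor in the weak rate.

Several ingredients come from earlier work. Testing a linearized error equation is the duality approach of \cite{CKL,AKL}. Resampling on time intervals is used to measure smoothness in \cite{GY}, and the dyadic decomposition in time is related to stochastic sewing \cite{Le,BDG}. Our H\"older estimate follows Otto and Weber \cite{OW1,OW2} in combining $H^{-1}$-stability with the De Giorgi--Nash theorem; see also \cite{DMH}. The averaging identity \eqref{eq:commute} is classical \cite{JS}.

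We treat uniform periodic grids and nondegenerate $\beta$ only. Jumps must enter additively, be H\"older continuous in space and have all moments.

Section~\ref{sec:setting} contains the assumptions and the scheme, and Section~\ref{sec:rep} the error representation. Additive noise is treated in Section~\ref{sec:add} and multiplicative noise in Section~\ref{sec:mult}. Section~\ref{sec:counter} gives the counterexample. Two regularity lemmas are proved in the appendix.

\section{Setting and preliminaries}\label{sec:setting}

\noindent{\bf General notation.}
We write $\|\cdot\|$ for the maximum norm of a function on $\bT$ or on a grid, and for the induced norms of operators and functionals. For random elements, $\|F\|_p:=(\bE\|F\|^p)^{1/p}$. Spatial Lebesgue and H\"older norms are denoted by $\|\cdot\|_{L^p}$ and $\|\cdot\|_{C^\alpha}$. The H\"older norm of a grid function involves only grid points. Further, $E(t):=e^{t\Delta}$ has kernel $\Phi_t$, $Q_T:=(0,T)\times\bT$, and
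\begin{gather*}
D_yf:=f(\cdot+y)-f,\qquad D_y^2f:=D_yf+D_{-y}f,\\
\psi'[u,v]:=\int_0^1\psi'(su+(1-s)v)\,\dl s .
\end{gather*}
Thus $\psi(u)-\psi(v)=\psi'[u,v](u-v)$. Intervals of time are open on the left and closed on the right.

Throughout, $X_0$ is deterministic and H\"older continuous, $\beta(0)=0$, and
\[
0<\lambda\le\beta'\le1,\qquad \beta'\text{ is Lipschitz continuous}.
\]
The upper bound $1$ only fixes the unit of time.

\subsection{The driving process $L$}

We work under one of the following two assumptions.

\begin{assumption}[A]
We have $\sigma\equiv1$. The process $L$ is a c\`adl\`ag, square-integrable, mean-zero L\'evy process in $H^{-1}(\bT)$ with L\'evy measure $\nu$. For some $\gamma\in(0,1]$ and $\alpha_0\in(0,1)$,
\begin{gather}
\|E(t)L(t)\|_2^2\le Ct^\gamma,\quad 0<t\le1,\label{eq:A1}\\
\int_{\{\|y\|_{C^{\alpha_0}}>1\}}\|y\|_{C^{\alpha_0}}^p\,\nu(\dl y)<\infty\quad\text{for all }p\ge1.\label{eq:A2}
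\end{gather}
\end{assumption}

\begin{assumption}[M]
The function $\sigma$ is bounded, and $\sigma',\sigma'',\beta''$ are bounded and Lipschitz continuous. The process $L$ is a Wiener process with $\bE\langle L(1),\varphi\rangle^2=\iint\varphi(x)\varphi(x-z)\,\dl x\,\Gamma(\dl z)$. Here $\Gamma$ is a finite symmetric signed measure such that, for some $\gamma\in[1/2,1]$,
\[
\int\Phi_t\,\dl|\Gamma|\le Ct^{\gamma-1},\quad 0<t\le1.
\]
\end{assumption}

\begin{example}
Let $L=\sum_nq_nL_ne_n$, where $(e_n)$ is the real trigonometric basis and the $L_n$ are independent copies of a centred real L\'evy process with all moments. Suppose that \eqref{eq:HS} holds. Since $L^p$ has type $2$, we have $\bE\|E(t/2)L(t)\|_{L^p}^2\le C_pt^\gamma$ for all $p\in[2,\infty)$. Together with $\|E(t/2)\|_{L^p\to L^\infty}\le Ct^{-d/2p}$, this gives \eqref{eq:A1} with every exponent smaller than $\gamma$, which suffices for \eqref{eq:rates}. Condition \eqref{eq:A2} holds if the $L_n$ are Brownian motions, or if $|q_n|$ decays like some negative power of the frequency.
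\end{example}

\begin{example}
The condition on $\Gamma$ holds with $\gamma=1/2$ for space-time white noise in $d=1$, and with $\gamma=1$ if $\Gamma$ has a bounded density. It holds with $\gamma=1-r/2$ if the density is bounded by $C|z|^{-r}$, where $0<r\le1$ and $r<d$.
\end{example}

For a predictable field $F$ and an interval $I$, put
\[
\zeta_I(t):=\int_{I\cap(0,t]}E(t-r)F(r)\,\dl L(r).
\]
We call $\zeta:=\zeta_{(0,T]}$ the convolution of $F$. Under (M), the quadratic variation belonging to $\zeta(t,x)$ has density $v_{t-r}(F(r),x)$, where
\[
v_u(F,x)=\iint\Phi_u(x-y)\Phi_u(x-y+z)F(y)F(y-z)\,\dl y\,\Gamma(\dl z).
\]
The semigroup property and the Cauchy--Schwarz inequality give, with $\bar u=\min(u,1)$,
\begin{equation}\label{eq:var}
v_u(F,x)\le C\min\big\{\bar u^{\gamma-1}\|F\|^2,\ \bar u^{-d}\|F\|_{L^2}^2\big\},\qquad \int v_u(F,x)\,\dl x\le C\bar u^{\gamma-1}\|F\|_{L^2}^2 .
\end{equation}

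\begin{lemma}\label{lem:noise}
Let $\alpha>0$ be small enough, and let $p\ge2$ and $j,\delta>0$.

\textup{(i)} Under \textup{(A)}, with $F\equiv1$, the variable $\sup_t\|\zeta(t)\|_{C^\alpha}$ has all moments, $\zeta$ is c\`adl\`ag in $C(\bT)$, and $\|\zeta_I(t)\|_2\le C|I|^{\gamma/2}$.

\textup{(ii)} Under \textup{(M)}, let $\sup_r\|F(r)\|_q\le1$ for a sufficiently large $q=q(p,j,\delta)$. Then $\bE\|\zeta\|_{C^\alpha(Q_T)}^p\le C$ and, for all $h\in(0,1)$,
\[
\|\zeta_I(t)\|_p\le Ch^{-\delta}\Big(\int_{I\cap(0,t]}(t-r)^{\gamma-1}\dl r\Big)^{1/2}+Ch^j .
\]
\end{lemma}

\subsection{Quasilinear stochastic parabolic equations}

\begin{lemma}\label{lem:Y}
For $z_1,z_2\in L^2(Q_T)$ there is a unique distributional solution $Y=\cY(z_1,z_2)\in L^2(Q_T)$ of
\[
\partial_tY=\Delta\big(\beta(Y+z_1)-z_2\big),\qquad Y(0)=0.
\]
The map $\cY$ is causal. It is Lipschitz continuous for the norms $\|e^{-\mu t}\cdot\|_{L^2(Q_T)}$, uniformly in $\mu\ge0$. Moreover, there is $\alpha_*=\alpha_*(d,\lambda)>0$ such that, if $0<\alpha<\alpha_*$ and $\sup_{t,i}\|z_i(t)\|_{C^\alpha}\le A$, then
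\[
|Y(t,x)-Y(s,y)|\le CA\big(|t-s|^{1/2}+|x-y|\big)^\alpha .
\]
\end{lemma}

Both lemmas are proved in the appendix. We fix an $\alpha$ for which they hold and for which $X_0\in C^\alpha$.

The weak formulation of \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:sol}
X=Z+\cY(Z,Z),\qquad Z(t)=E(t)X_0+\int_0^tE(t-r)\sigma(X(r))\,\dl L(r).
\end{equation}
Under (A) this formula defines $X$. Under (M), by \eqref{eq:var}, its right-hand side has Lipschitz constant at most $C\mu^{-\gamma/2}$ on the predictable processes in $L^2(\Omega\times Q_T)$ with weight $e^{-\mu t}$. It is therefore a contraction for large $\mu$. In both cases there is a unique solution, and $\sup_t\|X(t)\|_{C^\alpha}$ has all moments.

\subsection{The discretization}

Fix any $k\ge2$. A pair $(h,\tau)$ is \emph{admissible} if $1/h\ge3$ and $N=T/\tau$ are integers and
\[
h^k\le\tau\le h^{1/k}.
\]
Then $(h/2,\tau/4)$ is admissible too. Only finitely many admissible pairs have $h$ above a given threshold, so we may assume that $h$ is small whenever this is convenient. We set
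\[
t_n:=n\tau,\qquad \eps^2:=h^2+\tau,\qquad \ell:=\log(1/h).
\]

Let $S_h$ be the space of continuous piecewise multilinear functions on the grid $(h\mathbb Z/\mathbb Z)^d$, and let $\cI_h$ be nodal interpolation. Let $\partial_i^2$ be the second difference quotient in direction $i$, and let $\Delta_h:=\sum_i\partial_i^2$. Let $\Pi f$ be the restriction to the grid of the convolution of $f$ with $\prod_ih^{-1}(1-|x_i|/h)_+$. Define $\Pi_i$ in the same way, with the $i$th factor replaced by a Dirac mass, and put $\Pi_0:=\Pi$. For continuous $f$,
\begin{equation}\label{eq:commute}
\Pi\Delta f=\sum_{i=1}^d\partial_i^2\Pi_if .
\end{equation}

The finite element method with nodal quadrature and backward Euler steps reads $X^0=\Pi X_0$ and
\begin{equation}\label{eq:scheme}
X^n-X^{n-1}=\tau\Delta_h\beta(X^n)+\Pi\int_{t_{n-1}}^{t_n}\hat\sigma\,\dl L,\qquad \hat\sigma:=\cI_h\sigma(X^{n-1})\ \text{ on }(t_{n-1},t_n].
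\end{equation}
Each step has a unique solution, because it is the Euler--Lagrange equation of a strictly convex coercive function of $\beta(X^n)$. We put $\tilde X(T):=\cI_hX^N$.

\section{An error representation formula}\label{sec:rep}

\subsection{Formulation of the result}

For a bounded measurable path $\zeta$ in $C(\bT)$, let $\bar\zeta^n$ be its mean over $(t_{n-1},t_n]$ and put
\[
\xi^n[\zeta]:=\Pi\zeta(t_n)-\Pi\zeta(t_{n-1})-\tau\sum_i\partial_i^2\Pi_i\bar\zeta^n .
\]
If $\dl\zeta=\Delta\zeta\,\dl t+F\,\dl L$, then \eqref{eq:commute} gives $\xi^n[\zeta]=\Pi\int_{t_{n-1}}^{t_n}F\,\dl L$. From now on $Z$ denotes $E(t)X_0$ plus the convolution of $\hat\sigma$, and $Z_I$ denotes the corresponding process $\zeta_I$. The scheme then becomes a deterministic function of $Z$:
\begin{equation}\label{eq:scheme2}
X^n-X^{n-1}=\tau\Delta_h\beta(X^n)+\xi^n[Z],\qquad X^0=\Pi Z(0).
\end{equation}

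For grid functions $a^n$ with values in $[\lambda,1]$, define
\[
U^{n,m}:=(1-\tau\Delta_ha^n)^{-1}\cdots(1-\tau\Delta_ha^m)^{-1},\qquad K_i^{n,m}:=U^{n,m}\partial_i^2 .
\]
If $\theta^0=\Pi\zeta(0)$ and $\theta^n-\theta^{n-1}=\tau\Delta_h(a^n\theta^n)+\tau\sum_i\partial_i^2f_i^n+\xi^n[\zeta]$, then Duhamel's formula for $\theta^n-\Pi\zeta(t_n)$ gives
\begin{equation}\label{eq:duhamel}
\theta^n=\Pi\zeta(t_n)+\tau\sum_{m=1}^n\sum_{i=1}^dK_i^{n,m}\big(f_i^m+a^m\Pi\zeta(t_m)-\Pi_i\bar\zeta^m\big).
\end{equation}

The next two lemmas are proved in Subsection~\ref{sec:proofs}. Put $\kappa:=\alpha/(4k)$.

\begin{lemma}\label{lem:kernel}
There is $q$ such that, if $\max_n\|a^n\|_{C^\kappa}\le A$ with $A\ge1$, then
\[
\|K_i^{n,m}\|\le C(A\ell)^q/t_{n-m+1}.
\]
\end{lemma}

\begin{lemma}\label{lem:holder}
Under \textup{(A)} or \textup{(M)}, the moments of $\max_n\|X^n\|_{C^\kappa}$ are bounded uniformly in $(h,\tau)$. Moreover, $\|\tilde X(T)-X(T)\|_2\to0$ as $h\to0$.
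\end{lemma}

We will often use the following bound, obtained by splitting the sum in the middle:
\begin{equation}\label{eq:sum}
\tau\sum_{l=m}^nt_{n-l+1}^{-1}t_{l-m+1}^{-s}\le C\ell\,t_{n-m+1}^{-s},\qquad 0\le s\le1.
\end{equation}

Let $V^j$ be the solution of the scheme with parameters $(h/2,\tau/4)$ and the same noise, and let $\hat\sigma_V$ be its noise coefficient. Let $R$ map fine to coarse grid functions by averaging with the weights $(\frac14,\frac12,\frac14)$ in every direction. Let $R_i$ do the same without averaging in direction $i$. Put
\begin{gather*}
a^n:=\beta'[X^n,RV^{4n}],\qquad r_i^n:=\beta(RV^{4n})-\frac14\sum_{j=4n-3}^{4n}R_i\beta(V^j),\\
\theta_1^n:=\tau\sum_{m=1}^n\sum_{i=1}^dK_i^{n,m}r_i^m,\qquad \theta_2^n:=X^n-RV^{4n}-\theta_1^n .
\end{gather*}

\begin{proposition}\label{prop:rep}
Let $u:=\cI_hX^N$ and $v:=\cI_{h/2}V^{4N}$. Let $g:C(\bT)\to\bR$ have a $1$-Lipschitz Fr\'echet derivative. Then
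\begin{gather}
\big|\bE\big(g(u)-g(v)\big)-\bE\langle g'(v),u-v\rangle\big|\le\tfrac12\|u-v\|_2^2,\label{eq:taylor}\\
u-v=\cI_h\theta_1^N+\cI_h\theta_2^N+\cI_h(RV^{4N}-V^{4N})+(\cI_h-\cI_{h/2})V^{4N}.\label{eq:split}
\end{gather}
Moreover, $\theta_2^0=0$ and
\begin{equation}\label{eq:theta2}
\theta_2^n-\theta_2^{n-1}=\tau\Delta_h(a^n\theta_2^n)+\Pi\int_{t_{n-1}}^{t_n}(\hat\sigma-\hat\sigma_V)\,\dl L .
\end{equation}
In particular, $\theta_2=0$ under \textup{(A)}.
\end{proposition}

\begin{proof}
The first assertion is Taylor's formula, and the second follows from the definitions. Mark the operators of the fine grid by a prime. Comparing weights gives $R\Pi'=\Pi$ and $R\Delta_h'=\sum_i\partial_i^2R_i$. Apply $R$ to four steps of the fine scheme and subtract the result from \eqref{eq:scheme}. This shows that $X^n-RV^{4n}$ satisfies \eqref{eq:theta2} with the additional source $\tau\sum_i\partial_i^2r_i^n$. By \eqref{eq:duhamel}, $\theta_1$ is the response to this source.
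\end{proof}

\subsection{Proof of the auxiliary estimates}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
By the maximum principle, $(1-\tau a^l\Delta_h)^{-1}$ is a contraction in the maximum norm. Its transpose $(1-\tau\Delta_ha^l)^{-1}$ is therefore a contraction in $\ell^1$. Hence we always have
\begin{equation}\label{eq:crude}
\|K_i^{n,m}\|\le Ch^{-2-d}.
\end{equation}

The convolution kernel $P_t$ of $\partial_i^2e^{t\Delta_h}$ satisfies
\begin{equation}\label{eq:heat}
\sum_x|P_t(x)||x|^s\le C(t+h^2)^{s/2-1},\qquad 0\le s\le1.
\end{equation}
On $h\mathbb Z$ this follows from Plancherel's identity and the Cauchy--Schwarz inequality with weight $t+h^2+x^2$. The general case follows by taking products and periodizing.

Let $\|f\|\le1$ and $\theta^n=K_i^{n,m}f$. Fix a grid point $x_0$, and put $c_l:=a^l(x_0)$ and $P^{n,l}:=\prod_{j=l}^n(1-\tau c_j\Delta_h)^{-1}$. Then
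\[
\theta^n=P^{n,m}\partial_i^2f+\tau\sum_{l=m}^nP^{n,l}\Delta_h\big((a^l-c_l)\theta^l\big).
\]
The operator $P^{n,l}$ is the mean of $e^{t\Delta_h}$ over a random time $t$, which is at least $\lambda\tau$ times a sum of $n-l+1$ independent standard exponential variables. We evaluate at $x_0$ and use \eqref{eq:heat} with $s=0$ and $s=\kappa$. Since $x_0$ is arbitrary,
\[
\|\theta^n\|\le C\ell\,t_{n-m+1}^{-1}+CA\tau\sum_{l=m}^nt_{n-l+1}^{\kappa/2-1}\|\theta^l\| .
\]
Let $t_*:=c(A\ell)^{-2/\kappa}$ with $c$ small. If $t_{n-m+1}\le t_*$, then \eqref{eq:sum} allows us to absorb the sum, and $\|\theta^n\|\le C\ell/t_{n-m+1}$.

Suppose next that $t_{n-m+1}>t_*$. If $t_*<2\tau$, then $h^{-1}\le\tau^{-k}\le C(A\ell)^{2k/\kappa}$ and \eqref{eq:crude} suffices. Otherwise choose $l>m$ with $t_*/2\le t_{n-l+1}\le t_*$. We have $\partial_i^2f=\Delta_hw$ with $w:=-\int_0^\infty\partial_i^2e^{t\Delta_h}f\,\dl t$. Using \eqref{eq:heat} for $t\le1/h$ and the spectral gap for $t>1/h$, we find $\|w\|\le C\ell$. The identity
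\[
(1-\tau\Delta_ha^j)^{-1}\Delta_h=\Delta_h(1-\tau a^j\Delta_h)^{-1}
\]
shows that $\theta^n=U^{n,l}\Delta_h\tilde w$ with $\|\tilde w\|\le\|w\|$. The short-time bound now gives $\|\theta^n\|\le C\ell^2/t_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
Let $A:=1+\sup_t\|Z(t)\|_{C^\alpha}$. Its moments are uniformly bounded by Lemma~\ref{lem:noise}. Let $Z_+(t):=Z(t_n)$ on $(t_{n-1},t_n]$, and put $\check Y:=\cY(Z_+,Z)$ and $\check X^n:=\Pi(\check Y+Z)(t_n)$. By \eqref{eq:commute} and \eqref{eq:scheme2}, $\theta^n:=X^n-\check X^n$ satisfies $\theta^0=0$ and
\begin{equation}\label{eq:boot}
\theta^n-\theta^{n-1}=\tau\Delta_h\big(\beta(\check X^n+\theta^n)-\beta(\check X^n)\big)+\tau\sum_i\partial_i^2f_i^n ,
\end{equation}
where
\[
f_i^n=\beta(\check X^n)-\frac1\tau\int_{t_{n-1}}^{t_n}\Pi_i\beta\big(\check Y(t)+Z(t_n)\big)\,\dl t .
\]
Lemma~\ref{lem:Y} gives $\|f_i^n\|\le CA\eps^\alpha\le CAh^{2\kappa}$.

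Linearize \eqref{eq:boot} with coefficient $\beta'(\check X^n)$ and treat the quadratic remainder as a source. By \eqref{eq:duhamel}, equation \eqref{eq:boot} becomes a fixed point problem for a continuous map. By Lemma~\ref{lem:kernel}, this map sends the ball $\max_n\|\theta^n\|\le h^\kappa$ into the ball of radius $C(A\ell)^{q+1}h^{2\kappa}$. Suppose that $h\le cA^{-q'}$, with suitable constants $c$ and $q'$. Then Brouwer's theorem and the uniqueness of the scheme yield
\begin{equation}\label{eq:close}
\max_n\|X^n-\check X^n\|\le h^\kappa ,
\end{equation}
and so $\|X^n\|_{C^\kappa}\le CA$. If instead $h>cA^{-q'}$, we use \eqref{eq:crude} with coefficient $\beta'[X^n,\check X^n]$. It gives $\|X^n\|_{C^\kappa}\le CAh^{-3-d}$, which is bounded by a power of $A$. This proves the moment bound.

Put $\hat X:=Z+\cY(Z,Z)$. As $h\to0$, we have $Z_+-Z\to0$ in $L^2(\Omega\times Q_T)$. By Lemma~\ref{lem:Y}, $\check Y-\cY(Z,Z)$ tends to zero in the same space and is bounded in a H\"older norm. It therefore tends to zero uniformly, in probability. With \eqref{eq:close} and the moment bounds we obtain $\bE\max_n\|\cI_hX^n-\hat X(t_n)\|^2\to0$. Under (A), $\hat X=X$ and the proof is complete.

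Under (M), $\hat X$ has uniformly bounded space-time H\"older moments, so $\hat\sigma-\sigma(\hat X)\to0$ in $L^2(\Omega\times Q_T)$. Thus $\hat X$ is an approximate fixed point of the contraction \eqref{eq:sol}, and $\hat X\to X$ in $L^2(\Omega\times Q_T)$. The H\"older bounds then give $\|\hat X(T)-X(T)\|_2\to0$.
\end{proof}

\section{Application to additive L\'evy noise}\label{sec:add}

\begin{theorem}\label{thm:A}
Let \textup{(A)} hold and let $\delta>0$. There is a constant $C$ with the following property. For all admissible $(h,\tau)$ and all Fr\'echet differentiable $g:C(\bT)\to\bR$ with $\|g'(0)\|+\operatorname{Lip}(g')\le1$,
\[
\|\tilde X(T)-X(T)\|_2\le C(h^2+\tau)^{\gamma/2-\delta},\qquad
\big|\bE\big(g(\tilde X(T))-g(X(T))\big)\big|\le C(h^2+\tau)^{\gamma-\delta}.
\]
\end{theorem}

After normalization, this covers every $g\in C^2(L^2(\bT),\bR)$ with bounded second derivative, which is the class considered in \cite{KLS}.

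\begin{remark}
The exponent of $h$ cannot be improved. Take $\beta(u)=u$, $X_0=0$ and a Wiener process with $Q=(1-\Delta)^{1-\gamma-d/2}$. Then \eqref{eq:A1} holds with every exponent smaller than $\gamma$. The covariance of $X(T)$ has eigenvalues comparable to $(1+|n|)^{-2\gamma-d}$, $n\in\mathbb Z^d$. The function $g=\frac12\dist_{L^2}(\cdot,S_h)^2$ belongs to the class above and vanishes on $S_h$. Since $\dim S_h=h^{-d}$, we have $\bE g(X(T))\ge ch^{2\gamma}$.
\end{remark}

The next two subsections apply under both (A) and (M). We let $\mathcal P:=\{2\}$ under (A) and $\mathcal P:=[2,\infty)$ under (M).

\subsection{Resampling the noise}

All quantities below are families indexed by $(h,\tau)$ and by further parameters, such as times, intervals and test functions. We write $b\prec b'$ if for every $\delta>0$ we have $b\le C_\delta h^{-\delta}b'$, uniformly in these parameters. Constants may depend on the order of a moment. A random family $F$ is \emph{tame} if $\|F\|_p\prec1$ for all $p$. Let $M$ be tame and let all the norms $\|F\|_q$ be bounded by $C_qh^{-C}$. Splitting according to whether $\|M\|\le h^{-\delta}$ gives
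\begin{equation}\label{eq:tame}
\big\|\,\|M\|\,\|F\|\,\big\|_p\prec\|F\|_p+h^j\qquad\text{for all }p,j\ge1.
\end{equation}

Let $L'$ be an independent copy of $L$. For a function $F$ of $L$ and an interval $I$, let $F^I$ be obtained by replacing the increments of $L$ on $I$ with those of $L'$. Put
\[
\nabla_IF:=F-F^I,\qquad \omega(I):=(|I|+\eps^2)^{\gamma/2}.
\]
A family $F$ with values in finite-dimensional normed spaces is \emph{regular} if it is tame and $\|\nabla_IF\|_2\prec\omega(I)$. Lipschitz functions of regular families are regular. By \eqref{eq:tame}, so are their products.

For $\rho\ge ch^2$ we write $F\in\cS(\rho)$ if $F$ is tame and
\begin{itemize}
\item $\|F\|_p^2\prec\rho$ for $p\in\mathcal P$;
\item $|\bE\langle W,F\rangle|\prec\rho$ for every regular family $W$ of random linear functionals.
\end{itemize}
The following rules are consequences of \eqref{eq:tame} and the triangle and Cauchy--Schwarz inequalities.
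\begin{itemize}
\item[(S1)] A regular operator maps $\cS(\rho)$ into $\cS(\rho)$.
\item[(S2)] If $\|F\|\le C\|F_1\|^2$, where $F_1$ is tame and $\|F_1\|_p^2\prec\rho$ for $p\in\mathcal P$, then $F\in\cS(\rho)$. If $\rho\ge c>0$, then every tame family is in $\cS(\rho)$.
\item[(S3)] Let $F_l\in\cS(\rho_l)$, and let $c_l\ge0$ be deterministic with $\sum c_l\prec1$ and $\sum c_l\rho_l\prec\rho$. Then $\sum c_lF_l\in\cS(\rho)$. The same holds for integrals.
\end{itemize}
We will use the weight
\[
\rho(t):=\eps^{2\gamma}/(t+\tau).
\]
Note that $\rho(t)\ge c$ for $t\le\tau$.

\begin{lemma}\label{lem:reg}
The family $X^n$ is regular.
\end{lemma}

\begin{proof}
It is tame by Lemma~\ref{lem:holder}. Under (A), $\nabla_IX^n$ has the form \eqref{eq:duhamel} with coefficient $\beta'[X^n,(X^n)^I]$, with $f=0$ and with $\zeta=\nabla_IZ_I$. The assertion follows from Lemmas~\ref{lem:noise}, \ref{lem:kernel} and \ref{lem:holder}, together with \eqref{eq:sum} and \eqref{eq:tame}. Under (M) it is proved in \eqref{eq:regM} below, without using the rest of this section.
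\end{proof}

\begin{lemma}\label{lem:K}
Let $a^n$ be regular, with values in $[\lambda,1]$ and with $\max_n\|a^n\|_{C^\kappa}$ tame. If $f^m\in\cS(\rho(t_m))$, then $\tau\sum_{m\le n}K_i^{n,m}f^m\in\cS(\rho(t_n))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}, $t_{n-m+1}K_i^{n,m}$ is tame. Duhamel's formula gives
\[
\nabla_IK_i^{n,m}=\tau\sum_{l=m}^n\sum_{j=1}^dK_j^{n,l}\,(\nabla_Ia^l)\,(K_i^{l,m})^I .
\]
By \eqref{eq:sum} and \eqref{eq:tame}, $t_{n-m+1}K_i^{n,m}$ is therefore regular. Now apply (S1), (S3) and \eqref{eq:sum}.
\end{proof}

The next lemma is the source of the doubled rate. We extend $Z$ by $X_0$ to negative times.

\begin{lemma}\label{lem:Z}
Let $y\in\{0,\pm h\}^d$, $0\le i\le d$ and $p\in\mathcal P$. Then $\|D_yZ(t)\|_p^2\prec\rho(t)$. Moreover, $\Pi_iD_y^2Z(t)$ and $\Pi_i(Z(t)-Z(t-\tau))$ belong to $\cS(\rho(t))$.
\end{lemma}

\begin{proof}
Let $B$ be either $D_y^2$ or $E(\tau)-1$. Then
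\[
\|D_yE(s)\|^2+\|BE(s)\|\le C\eps^2/(s+\eps^2),\qquad s\ge0.
\]
This takes care of the contribution of $E(t)X_0$. Partition $(0,t]$ by the intervals $I_0=(t-\eps^2,t]$ and $I_l=(t-2^l\eps^2,t-2^{l-1}\eps^2]$, $l\ge1$, each intersected with $(0,t]$. At most $C\ell$ of them are nonempty. For $l\ge1$ we have $Z_{I_l}(t)=E(s)Z_{I_l}(t-s)$ with $s=2^{l-1}\eps^2$. Lemma~\ref{lem:noise} therefore gives, for all $l\ge0$,
\[
\|D_yZ_{I_l}(t)\|_p\prec2^{-l/2}(2^l\eps^2)^{\gamma/2},\qquad \|BZ_{I_l}(t)\|_p\prec2^{-l}(2^l\eps^2)^{\gamma/2}.
\]
Since $\gamma\le1$, both sums over $l$ are $\prec\eps^\gamma$.

The variable $Z_I(t)$ has conditional mean zero given $L'$ and the increments of $L$ outside $I$. For any $W$, these data determine $W^I$. Hence, if $W$ is regular,
\[
\big|\bE\langle W,\Pi_iBZ_{I_l}(t)\rangle\big|=\big|\bE\langle\nabla_{I_l}W,\Pi_iBZ_{I_l}(t)\rangle\big|\prec2^{-l}(2^l\eps^2)^\gamma\le\eps^{2\gamma}.
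\]
Summing over $l$ shows that $\Pi_iBZ(t)\in\cS(\rho(t))$.

Finally, for $t\ge\tau$,
\[
Z(t)-Z(t-\tau)=(E(\tau)-1)Z(t-\tau)+Z_{(t-\tau,t]}(t),
\]
and the last term is handled in the same way as $I_0$. For $t<\tau$ we use (S2).
\end{proof}

\subsection{Estimate of the residual}

\begin{proposition}\label{prop:diff}
Let $\psi$ have a bounded Lipschitz derivative and let $y\in\{0,\pm h\}^d$. Then $D_y^2\psi(X^n)\in\cS(\rho(t_n))$ for $n\ge0$, and $\psi(X^n)-\psi(X^{n-1})\in\cS(\rho(t_n))$ for $n\ge1$.
\end{proposition}

\begin{proof}
All coefficients used below satisfy the hypotheses of Lemma~\ref{lem:K}, by Lemmas~\ref{lem:holder} and \ref{lem:reg}. The case $n=0$ follows from (S2).

Apply $D_y$ to \eqref{eq:scheme2}. Then $D_yX^n$ has the form \eqref{eq:duhamel} with coefficient $\beta'[X^n(\cdot+y),X^n]$, with $f=0$ and with $\zeta=D_yZ$. Lemmas~\ref{lem:kernel} and \ref{lem:Z}, together with \eqref{eq:sum} and \eqref{eq:tame}, give $\|D_yX^n\|_p^2\prec\rho(t_n)$ for $p\in\mathcal P$. By Taylor's formula and (S2),
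\begin{equation}\label{eq:chain}
D_y^2\psi(X^n)-\psi'(X^n)D_y^2X^n\in\cS(\rho(t_n)).
\end{equation}

Next apply $D_y^2$ to \eqref{eq:scheme2}. Then $D_y^2X^n$ has the form \eqref{eq:duhamel} with coefficient $\beta'(X^n)$ and $\zeta=D_y^2Z$. Each $f_i^n$ is the expression \eqref{eq:chain} for $\psi=\beta$. Lemmas~\ref{lem:K} and \ref{lem:Z} give $D_y^2X^n\in\cS(\rho(t_n))$. The first assertion now follows from \eqref{eq:chain} and (S1).

Finally, put $\theta^0:=0$ and $\theta^n:=X^n-X^{n-1}$. Subtracting consecutive steps of \eqref{eq:scheme2} gives \eqref{eq:duhamel} with coefficient $\beta'[X^n,X^{n-1}]$ and $\zeta=Z-Z(\cdot-\tau)$. The sources are $f_i^1=\beta(X^0)-\Pi_iX_0$ and $f_i^n=0$ for $n\ge2$. By (S2), $f_i^1\in\cS(\rho(t_1))$. Hence $\theta^n\in\cS(\rho(t_n))$, and (S1) gives the second assertion.
\end{proof}

We apply the proposition on the fine grid. On the coarse grid, $R-1$ and $R_i-1$ are averages of the operators $\frac12D_y^2$ with $y\in\{0,\pm h/2\}^d$. At each fine grid point, $\cI_h-\cI_{h/2}$ is such an average too, and there are only $2^d$ different ones. Consequently, for $4n-4\le j,j'\le4n$, each of
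\begin{equation}\label{eq:four}
\psi(RV^j)-\psi(V^j),\quad (R_i-1)\psi(V^j),\quad (\cI_h-\cI_{h/2})\psi(V^j),\quad \psi(V^j)-\psi(V^{j'})
\end{equation}
belongs to $\cS(\rho(t_n))$. Taking $\psi=\beta$ shows that $r_i^n\in\cS(\rho(t_n))$. Lemma~\ref{lem:K} and \eqref{eq:split} now yield
\begin{equation}\label{eq:key}
\theta_1^n\in\cS(\rho(t_n)),\qquad u-v-\cI_h\theta_2^N\in\cS(\eps^{2\gamma}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $\theta_2=0$. The restriction of $g'(v)$ to $S_{h/2}$ is regular by Lemma~\ref{lem:reg}. Hence \eqref{eq:key} and \eqref{eq:taylor} give
\begin{equation}\label{eq:twogrid}
\|u-v\|_2\prec\eps^\gamma,\qquad \big|\bE\big(g(u)-g(v)\big)\big|\prec\eps^{2\gamma}.
\end{equation}
Apply this to the pairs $(2^{-l}h,4^{-l}\tau)$, $l\ge0$, and sum the geometric series. By Lemma~\ref{lem:holder}, the approximations converge to $X(T)$ in $L^2(\Omega;C(\bT))$. Since $h^{-1}\le C\eps^{-2k}$, a loss of an arbitrarily small power of $h$ is a loss of an arbitrarily small power of $\eps$.
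\end{proof}

\section{Application to multiplicative noise}\label{sec:mult}

\begin{theorem}\label{thm:M}
Let \textup{(M)} hold and let $\delta>0$. Then the estimates of Theorem~\ref{thm:A} hold for all admissible $(h,\tau)$ and all twice Fr\'echet differentiable $g:C(\bT)\to\bR$ with $\|g'(0)\|+\sup\|g''\|+\operatorname{Lip}(g'')\le1$.
\end{theorem}

It remains to prove Lemma~\ref{lem:reg} under (M) and to estimate $\theta_2$. Let $(\cG_t)$ be the filtration generated by $L$ and $L'$. In this section we write $F=O_\prec(b)$ if $\|F\|_p\prec b$ for all $p$.

\subsection{Stability of the linearized scheme}

\begin{lemma}\label{lem:lin}
Let $m\ge1$, $s\in[0,1/2]$ and $b>0$. Let $\theta^n=0$ for $n<m$ and, for $n\ge m$,
\begin{equation}\label{eq:lin}
\theta^n-\theta^{n-1}=\tau\Delta_h(a^n\theta^n+f^n)+\Pi\int_{t_{n-1}}^{t_n}\big(\chi\,\cI_h(c^{n-1}\theta^{n-1})+F\big)\,\dl L+\xi^n[\zeta].
\end{equation}
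Assume the following.
\begin{itemize}
\item The processes $a,c,f,\zeta$ are adapted, $F$ is predictable, and $\chi=\chi(t)$ is a deterministic indicator function.
\item We have $a^n\in[\lambda,1]$, $\max_n\|a^n\|_{C^\kappa}$ is tame, and $\|c^n\|\le C$.
\item We have $\zeta(t)=0$ for $t\le t_{m-1}$. For $n\ge m$ and $t\in(t_{n-1},t_n]$, each of $f^n$, $F(t)$ and $\zeta(t)$ is $O_\prec(b\,t_{n-m+1}^{-s})$.
\end{itemize}
Then $\theta^n=O_\prec(b\,t_{n-m+1}^{-s})$.
\end{lemma}

\begin{proof}
By linearity we may take $b=1$. Subtracting $\Pi\zeta(t_n)$ from $\theta^n$ removes the term $\xi^n[\zeta]$. It changes $F$ and replaces $\Delta_hf^n$ by $\sum_i\partial_i^2f_i^n$, and the new data satisfy the same bounds. Let $\tilde F$ be the whole stochastic integrand, extended by zero before $t_{m-1}$, and let $\xi^n:=\Pi\int_{t_{n-1}}^{t_n}\tilde F\,\dl L$. By induction, all moments of $\theta^n$ are finite.

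\emph{Step 1: energy estimate.} Let $(\cdot,\cdot)_0$ be the grid $L^2$ product. For $\mu\ge1$ put $(w,w')_-:=(w,(\mu-\Delta_h)^{-1}w')_0$. Testing the equation with $\theta^n$ in this product gives
\begin{equation}\label{eq:energy}
|\theta^n|_-^2+\lambda\tau|\theta^n|_0^2\le|\theta^{n-1}+\xi^n|_-^2+C_\mu\tau\Big(|\theta^n|_-^2+\max_i\|f_i^n\|^2\Big).
\end{equation}
We have $(\Pi\varphi,w)_0=\langle\varphi,\cI_hw\rangle$. By convexity, $\cI_h$ increases neither the $L^2$ norm nor the Dirichlet energy. Hence $|\Pi\varphi|_-\le\|(\mu-\Delta)^{-1/2}\varphi\|_{L^2}$. Write $(\mu-\Delta)^{-1}=\int_0^\infty e^{-\mu t}E(t)\,\dl t$ and use \eqref{eq:var}. It follows that the quadratic variation of $\Pi\int\tilde F\,\dl L$ in $|\cdot|_-$, up to time $t_n$, is at most
\[
C\mu^{-\gamma}\int_0^{t_n}\|\tilde F\|_{L^2}^2\,\dl t\le C\mu^{-\gamma}\Big(d_n+\int_{t_{m-1}}^T\|F\|^2\dl t\Big),\qquad d_n:=\tau\sum_{l\le n}|\theta^l|_0^2 .
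\]
Put $e_n:=\max_{l\le n}|\theta^l|_-^2$. We sum \eqref{eq:energy} and apply the Burkholder--Davis--Gundy inequality to $\sum(\theta^{l-1},\xi^l)_-$ and to $\sum|\xi^l|_-^2$. With Young's inequality this gives
\[
\|e_n\|_p+\|d_n\|_p\le C_p\mu^{-\gamma}\|d_n\|_p+C_{p,\mu}\Big(\tau\sum_{l\le n}\|e_l\|_p+\|\mathcal D\|_p\Big),
\]
where $\mathcal D:=\tau\sum_l\max_i\|f_i^l\|^2+\int_{t_{m-1}}^T\|F\|^2\dl t$. Since $2s\le1$, $\mathcal D$ is tame. Choosing $\mu$ large and using Gronwall's lemma, we find that $d_N$ is tame. In particular, the moments of $\|\theta^n\|$ are bounded by a fixed power of $1/h$.

\emph{Step 2: maximum norm.} Fix a large $p$ and put $B:=\max_{n\ge m}t_{n-m+1}^s\|\theta^n\|_p$. Let $\tilde\zeta$ be the convolution of $\tilde F$, and let $\vartheta\in(0,1]$ and $t\in(t_{n-1},t_n]$. We use the first bound in \eqref{eq:var} for $t-r\le\vartheta$ and the second for $t-r>\vartheta$. This gives
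\[
\|\tilde\zeta(t,x)\|_p^2\le C\vartheta^{\gamma/2}\int_0^t(t-r)^{\gamma/2-1}\|\tilde F(r)\|_p^2\,\dl r+C\vartheta^{-d}\Big\|\int_0^T\|\tilde F\|_{L^2}^2\dl r\Big\|_{p/2}.
\]
The integral of $(t-r)^{\gamma/2-1}$ over the part of $(t_{l-1},t_l]$ before $t$ is at most $C\tau/t_{n-l+1}$. By \eqref{eq:sum} and Step~1,
\[
\|\tilde\zeta(t,x)\|_p\prec\big(\vartheta^{\gamma/4}B+\vartheta^{-d/2}\big)t_{n-m+1}^{-s}.
\]
The values of $\Pi_i\tilde\zeta(t)$ are averages of $\tilde\zeta(t,\cdot)$, and taking the maximum over the grid costs a factor $h^{-d/p}$. Since $\xi^n=\xi^n[\tilde\zeta]$, we can apply \eqref{eq:duhamel}. With Lemma~\ref{lem:kernel}, \eqref{eq:sum} and \eqref{eq:tame} we obtain
\[
B\prec h^{-d/p}\big(\vartheta^{\gamma/4}B+\vartheta^{-d/2}\big),
\]
uniformly in $\vartheta$. Choose $\vartheta^{\gamma/4}=h^{2d/p}$. For small $h$ the term containing $B$ is absorbed, and $B\prec h^{-C/p}$ with $C$ independent of $p$. As $p$ is arbitrarily large, the lemma follows.
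\end{proof}

For any interval $I$, the difference $\theta=\nabla_IX$ solves \eqref{eq:lin} with
\begin{equation}\label{eq:dataI}
a=\beta'[X,X^I],\quad c=\sigma'[X,X^I],\quad \chi=1_{I^c},\quad f=F=0,\quad \zeta=\nabla_IZ_I .
\end{equation}
Lemma~\ref{lem:noise} gives $\zeta(t)=O_\prec(\omega(I))$. Taking $m=1$ and $s=0$, we obtain
\begin{equation}\label{eq:regM}
\nabla_IX^n=O_\prec(\omega(I)).
\end{equation}
This completes the proof of Lemma~\ref{lem:reg}. All results of Section~\ref{sec:add} up to \eqref{eq:key} are now available under (M).

\subsection{Resampling on two intervals}

Let $a^n$ be as in Proposition~\ref{prop:rep}, and let $c^n:=\sigma'[X^n,RV^{4n}]$. Put $s_j:=j\tau/4$. Fix $j$, and let $I:=(s_{j-1},s_j]$ and $m:=\lceil j/4\rceil$, so that $I\subset(t_{m-1},t_m]$. Define random matrices $\cU_j^n$, $n\ge m$, by requiring that $\eta^n=\cU_j^n\xi$ solves
\begin{equation}\label{eq:eta}
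\begin{aligned}
\eta^m&=\tau\Delta_h(a^m\eta^m)+\xi,\\
\eta^n-\eta^{n-1}&=\tau\Delta_h(a^n\eta^n)+\Pi\int_{t_{n-1}}^{t_n}\cI_h(c^{n-1}\eta^{n-1})\,\dl L,\quad n>m.
\end{aligned}
\end{equation}
With $G:=g'(v)\circ\cI_h$, define a random linear functional on $S_{h/2}$ by
\[
\Lambda_j(\varphi):=\bE\Big[\Big\langle G,\cU_j^N\Pi\int_I\varphi\,\dl L\Big\rangle\Big|\,\cG_{s_{j-1}}\Big].
\]
Finally, put $w_n:=\tau^{1/2}t_{n-m+1}^{(\gamma-1)/2}$ for $n\ge m$. Note that $w_n\le1$.

\begin{lemma}\label{lem:Lambda}
The family $\Lambda_j/w_N^2$ is regular.
\end{lemma}

\begin{proof}
Since $\Lambda_j$ is a function of $L$ up to time $s_{j-1}$, it suffices to resample on intervals $J\subset(0,s_{j-1}]$. Say that a family $F^n$, $n\ge m$, has \emph{size} $b_n$ if
\begin{gather*}
F^n=O_\prec(b_n),\qquad \nabla_JF^n=O_\prec(b_n\omega(J)),\\
\nabla_IF^n=O_\prec(b_nw_n),\qquad \nabla_J\nabla_IF^n=O_\prec(b_nw_n\omega(J)).
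\end{gather*}
By the product rule for differences and H\"older's inequality, sizes multiply. If $\psi$ has a bounded Lipschitz derivative and $F$ has size $1$, then so does $\psi(F)$, because $\nabla_I\psi(F)=\psi'[F,F^I]\nabla_IF$. Lemma~\ref{lem:noise} also gives the following fact.
\begin{equation}\label{eq:short}
\text{If $F(r)=O_\prec(b)$ is predictable, then $\zeta_I(t)=O_\prec(bw_n)$ for $t\in(t_{n-1},t_n]$.}
\end{equation}

\emph{Step 1: $X^n$ has size $1$.} The first two bounds are Lemma~\ref{lem:holder} and \eqref{eq:regM}. The difference $\theta=\nabla_IX$ vanishes before step $m$ and solves \eqref{eq:lin} with the data \eqref{eq:dataI}. By \eqref{eq:short} and Lemma~\ref{lem:lin}, $\theta^n=O_\prec(w_n)$.

Now apply $\nabla_J$ to the equation for $\theta$. The term containing $c$ is present only after $t_m$, where no increments are resampled. Hence $\nabla_J\theta$ solves \eqref{eq:lin} with the same coefficients $a,c$ from \eqref{eq:dataI} and with the data
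\[
f^n=(\nabla_Ja^n)(\theta^n)^J,\qquad F=\cI_h\big((\nabla_Jc^{n-1})(\theta^{n-1})^J\big).
\]
Its path $\zeta$ is the convolution of $1_I\nabla_J\hat\sigma$ with respect to $L-L'$. By \eqref{eq:regM} and \eqref{eq:short}, all these data are $O_\prec(\omega(J)w_n)$. Lemma~\ref{lem:lin} gives the fourth bound.

The same argument on the fine grid shows that $V^{4n}$ has size $1$. Therefore the coefficients $a^n,c^n$ of \eqref{eq:eta} have size $1$. So does $G$, taken at $n=N$.

\emph{Step 2: $\eta^n$ has size $w_n$.} Let $\varphi\in S_{h/2}$ be $\cG_{s_{j-1}}$-measurable with $\|\varphi\|\le1$. Put $\xi:=\Pi\int_I\varphi\,\dl L$ and $\eta^n:=\cU_j^n\xi$. We let resampling act on $\cU_j^n$ but not on $\xi$. All versions of $\eta$ then solve \eqref{eq:eta} with the same $\xi$ and the same noise after $t_m$, and differ only through $a$ and $c$. By \eqref{eq:short} and Lemma~\ref{lem:lin}, each of them is $O_\prec(w_n)$.

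The differences solve \eqref{eq:lin} with $\zeta=0$ and the following sources $f$:
\[
\begin{array}{lll}
\nabla_J\eta:&(\nabla_Ja)\eta^J&=O_\prec(\omega(J)w_n),\\
\nabla_I\eta:&(\nabla_Ia)\eta^I&=O_\prec(w_n^2),\\
\nabla_J\nabla_I\eta:&(\nabla_Ja)(\nabla_I\eta)^J+\nabla_J\big((\nabla_Ia)\eta^I\big)&=O_\prec(\omega(J)w_n^2).
\end{array}
\]
The sources $F$ are given by the same expressions with $c$ in place of $a$, taken at step $n-1$ and interpolated. We apply Lemma~\ref{lem:lin} to the lines in turn. The estimate in the third line uses the results for the first two, which hold equally for the versions with resampled coefficients. The lemma applies because $w_n^2=\tau t_{n-m+1}^{\gamma-1}$ and $1-\gamma\le1/2$. Thus $\eta^n$ has size $w_n$.

\emph{Step 3.} By Steps 1 and 2, $\langle G,\eta^N\rangle$ has size $w_N$. The variable $\xi$ has conditional mean zero given $L'$ and the increments of $L$ outside $I$. So the versions of $\langle G,\eta^N\rangle$ in which $I$ is resampled have conditional mean zero given $\cG_{s_{j-1}}$. Hence
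\begin{align*}
\Lambda_j(\varphi)&=\bE\big[\nabla_I\langle G,\eta^N\rangle\,\big|\,\cG_{s_{j-1}}\big]=O_\prec(w_N^2),\\
(\nabla_J\Lambda_j)(\varphi)&=\bE\big[\nabla_J\nabla_I\langle G,\eta^N\rangle\,\big|\,\cG_{s_{j-1}}\big]=O_\prec(w_N^2\omega(J)).
\end{align*}
In each line choose the nodal values of $\varphi$ to be the signs of the coefficients of the functional. This choice is $\cG_{s_{j-1}}$-measurable and attains the norm of the functional, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
On $(s_{j-1},s_j]$, with $m=\lceil j/4\rceil$, we have $\hat\sigma-\hat\sigma_V=\cI_h(c^{m-1}\theta_2^{m-1})+\varphi_j$, where
\[
\varphi_j:=\cI_h(c^{m-1}\theta_1^{m-1})+\cI_h\sigma(RV^{4m-4})-\cI_{h/2}\sigma(V^{j-1})\in S_{h/2}.
\]
This variable is $\cG_{s_{j-1}}$-measurable. By \eqref{eq:key}, (S1) and \eqref{eq:four} with $\psi=\sigma$, it belongs to $\cS(\rho(t_m))$. In particular, $\varphi_j=O_\prec(\eps^\gamma t_m^{-1/2})$. Lemma~\ref{lem:lin}, applied to \eqref{eq:theta2} from the first step with $s=1/2$, gives $\|\theta_2^N\|_2\prec\eps^\gamma$.

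By linearity, $\theta_2^N=\sum_j\cU_j^N\Pi\int_{s_{j-1}}^{s_j}\varphi_j\,\dl L$. Lemma~\ref{lem:Lambda} and the definition of $\cS$ therefore give
\[
|\bE\langle G,\theta_2^N\rangle|\le\sum_j|\bE\Lambda_j(\varphi_j)|\prec\tau\sum_{m=1}^Nt_{N-m+1}^{\gamma-1}\rho(t_m)\prec\eps^{2\gamma}.
\]
Together with \eqref{eq:key} and \eqref{eq:taylor}, these two bounds prove \eqref{eq:twogrid}. We conclude as in the proof of Theorem~\ref{thm:A}.
\end{proof}

\section{The Hilbert--Schmidt condition is not sufficient}\label{sec:counter}

In this section $\dist$ is the distance in $L^2(\bT)$. We take $X_0=0$, $\sigma\equiv1$ and
\[
\beta(u):=\tfrac13\big(2u+1-\sqrt{1+u^2}\big),\qquad \tfrac13\le\beta'\le1 .
\]
Let $B$ be either a real Brownian motion or the symmetric pure jump L\'evy process with L\'evy measure $|x|^{-3}(\log|x|)^{-2}1_{\{|x|<1/2\}}\dl x$. For $z\in H^{\gamma-1}(\bT)$, the process $L=zB$ satisfies \eqref{eq:HS}, and \eqref{eq:sol} defines a solution in $L^2(\Omega\times Q_T)$.

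\begin{theorem}\label{thm:counter}
Let $0<\gamma\le1$ and $\gamma<d/2$. There is $z\in H^{\gamma-1}(\bT)$ such that
\[
\bE\int_0^T\dist(X(t),S_h)^2\,\dl t\le Ch^{2\gamma},
\]
while for all $\gamma'>\gamma$ and all $0\le T_1<T_2\le T$,
\begin{equation}\label{eq:fail}
\sup_h\,h^{-\gamma'}\int_{T_1}^{T_2}\dist(\bE X(t),S_h)\,\dl t=\infty .
\end{equation}
\end{theorem}

The quantity $\dist(\bE X(t),S_h)$ is a lower bound for the weak error of every integrable $S_h$-valued approximation, taken over linear test functions of norm one on $L^2$. So no choice of scheme gains anything over the strong order. In the Brownian case, \eqref{eq:A2} holds trivially and \eqref{eq:A1} holds with the $L^2$ norm in place of the maximum norm.

\begin{proof}
A Fourier expansion gives $\bE\|D_yZ\|_{L^2(Q_T)}^2\le C|y|^{2\gamma}$. Since $\cY$ is Lipschitz continuous and commutes with translations, $X$ satisfies the same bound. The first assertion follows from the Jackson inequality $\dist(f,S_h)^2\le Ch^{-d}\int_{|y|\le h}\|D_yf\|_{L^2}^2\dl y$.

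Let $\varphi_r:=r^{-d}\varphi(\cdot/r)$, where $\varphi$ is smooth, has integral one and is supported in the unit ball. For small $r$ we have $\|\varphi_r\|_{H^{1-\gamma}}\ge cr^{\gamma-1-d/2}$. By the uniform boundedness principle there is $z\in H^{\gamma-1}$ with
\begin{equation}\label{eq:z}
\limsup_{r\to0}\,r^{1+d/2-\gamma}\,|\log r|\,|\langle z,\varphi_r\rangle|=\infty .
\end{equation}

Suppose that \eqref{eq:fail} is false. We may assume that $\gamma<\gamma'<\min(2,d/2)$. Choose $\chi\in C_c^\infty(T_1,T_2)$ with $0\le\chi\le1$ and $\chi=1$ on some interval $I$. Put
\[
m_0:=\int\chi\,\bE|X|\,\dl t,\qquad m_1:=\int\chi\,\bE X\,\dl t,\qquad m_2:=\int\chi\,\bE\beta(X)\,\dl t .
\]
The equation gives $\Delta m_2=-\int\chi'\,\bE X\,\dl t\in L^2$, so $m_2\in H^2$. Hence $f:=2m_1-3m_2$ satisfies $\dist(f,S_h)\le Ch^{\gamma'}$.

Let $f_j$ be the best approximation of $f$ in $S_{2^{-j}}$. The inverse inequality gives $\|f_{j+1}-f_j\|\le C2^{j(d/2-\gamma')}$, and $\|f_j\|$ then satisfies the same bound. Choosing $2^{-j}$ comparable to $r$, we get $r^{-d}\int_{|x|\le r}|f|\le Cr^{\gamma'-d/2}$. Since $|u|\le1+2u-3\beta(u)$, we have $m_0\le T+f$. Therefore
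\begin{equation}\label{eq:upper}
r^{-d}\int_{|x|\le r}m_0\,\dl x\le Cr^{\gamma'-d/2}.
\end{equation}

On the other hand, testing the equation with $\varphi_r$ gives
\[
\langle z,\varphi_r\rangle\big(B(t+r^2)-B(t)\big)=\langle X(t+r^2)-X(t),\varphi_r\rangle-\int_t^{t+r^2}\langle\beta(X),\Delta\varphi_r\rangle\,\dl s .
\]
Take absolute values and expectations, and integrate over $t$ in the first half of $I$. Since $|\beta(u)|\le|u|$, inequality \eqref{eq:upper} yields, for small $r$,
\[
|\langle z,\varphi_r\rangle|\,\bE|B(r^2)|\le Cr^{\gamma'-d/2}.
\]
For both choices of $B$, the characteristic exponent satisfies $\Psi(u)\ge cu^2/\log u$ for large $u$. Using $\bE|B(t)|\ge u^{-1}(1-e^{-t\Psi(u)})$ with $t=r^2$ and $u=r^{-1-\delta}$, we get $\bE|B(r^2)|\ge c_\delta r^{1+\delta}$. For $\delta<\gamma'-\gamma$ this contradicts \eqref{eq:z}.
\end{proof}

\appendix
\section{H\"older estimates}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
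Let $Hf$ be the solution of $(\partial_t-\Delta)w=\Delta f$ with $w(0)=0$. On the Fourier mode with eigenvalue $-\lambda_n$, the operator $H$ is convolution in time with $-\lambda_ne^{-\lambda_nt}$. Its norm is therefore at most one in each of the weighted spaces. The equation is equivalent to
\[
Y=H\big(\beta(Y+z_1)-Y-z_2\big),
\]
and the right-hand side is a causal contraction with constant $1-\lambda$. This proves the first assertions, and also $\|Y\|_{L^2(Q_T)}\le CA$.

For the H\"older estimate we may mollify $z_1$ and $z_2$ in space, since $\cY$ is continuous. Extend them by zero outside $(0,T)$ and solve the equation on $(-1,T+1)$, so that $Y=0$ for $t<0$. Consider a cylinder $C_r=(t_0-r^2,t_0)\times\{|x-x_0|<r\}$ with $r\le1/8$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to one for $|x-x_0|\le r$ and to zero for $|x-x_0|\ge2r$. Put
\[
z_i'(t,x):=z_i(t,x)+1_{(t_0-r^2,t_0)}(t)\chi(x)\big(z_i(t,x_0)-z_i(t,x)\big),\qquad Y':=\cY(z_1',z_2').
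\]
Then $\|Y-Y'\|_{L^2}\le CAr^\alpha|C_r|^{1/2}$.

Applying the Lipschitz bound for $\cY$ to translates shows that $Y'\in L^2_tH^1_x$, and hence $\partial_tY'\in L^2_tH^{-1}_x$. In $C_r$ the functions $z_i'$ do not depend on $x$. So $Y'$ is a weak solution there of $\partial_tY'=\operatorname{div}(a\nabla Y')$ with $\lambda\le a\le1$. The De Giorgi--Nash theorem \cite[Chapter~VI]{Lie} provides $\alpha_*>0$ such that
\[
\operatorname{osc}_{C_{\vartheta r}}Y'\le C\vartheta^{\alpha_*}\inf_{c\in\bR}\Big(|C_r|^{-1}\int_{C_r}|Y'-c|^2\Big)^{1/2},\qquad 0<\vartheta\le1/2 .
\]
Let $\phi(r)$ be the same mean square oscillation for $Y$. Then
\[
\phi(\vartheta r)\le C\vartheta^{\alpha_*}\phi(r)+C\vartheta^{-(d+2)/2}Ar^\alpha .
\]
Fix $\vartheta$ with $C\vartheta^{\alpha_*}\le\vartheta^\alpha/2$ and iterate. This gives $\phi(r)\le CAr^\alpha$, and Campanato's characterization of H\"older spaces \cite[Chapter~IV]{Lie} completes the proof.
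\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
(i) The submartingale property, the stationarity of increments and \eqref{eq:A1} give
\begin{equation}\label{eq:A1b}
\|E(s/2)L(u)\|_2\le Cs^{\gamma/2},\qquad 0\le u\le s\le T+1.
\end{equation}
For $J=(t-2s,t-s]$, integration by parts gives
\[
\zeta_J(t)=E(s)\big(L(t-s)-L(t-2s)\big)+\int_J\Delta E(t-r)\big(L(r)-L(t-2s)\big)\,\dl r .
\]
Since $\|\Delta E(u)\|\le C/u$, we obtain $\|\zeta_J(t)\|_2\le Cs^{\gamma/2}$ from \eqref{eq:A1b}. Summing over $s=2^{-j}t$, $j\ge1$, gives $\|\zeta(t)\|_2\le Ct^{\gamma/2}$. The bound for $\zeta_I$ follows by stationarity and the contractivity of $E$.

For the H\"older norm we use the heat semigroup characterization \cite{Tri}
\begin{equation}\label{eq:besov}
\|f\|_{C^\alpha}\le C|\langle f,1\rangle|+C\sup_{s=2^{-j},\,j\ge0}s^{-\alpha/2}\|s^3\Delta^3E(2s)f\| .
\end{equation}
Let $M_s(t):=s\Delta E(s)L(t)$, $\alpha_1:=\min(\alpha_0,\gamma)$ and $p\ge2$. By \eqref{eq:A1b}, $\bE|M_s(s,x)|^2\le Cs^\gamma$. Kunita's inequality \cite[Theorem~4.4.23]{App}, together with Doob's inequality for the Gaussian part, gives
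\[
\bE\sup_{t\le s}|M_s(t,x)|^p\le Cs^{\gamma p/2}+Cs\int|s\Delta E(s)y(x)|^p\,\nu(\dl y).
\]
We have $\|s\Delta E(s)y\|\le Cs^{\alpha_1/2}\|y\|_{C^{\alpha_0}}$. On the set $\{\|y\|_{C^{\alpha_0}}\le1\}$ we use this for $p-2$ of the factors and the variance bound for the other two. On its complement we use \eqref{eq:A2}. The right-hand side is then at most $Cs^{p\alpha_1/2}$. Covering $[0,T]$ by intervals of length $s$, we get
\[
\bE m_s^p\le Cs^{p\alpha_1/2-1},\qquad m_s:=\sup_{|t-r|\le s}\|M_s(t)-M_s(r)\|_{L^p}.
\]

With $\Xi(u):=s^2\Delta^2E(s+u)$, another integration by parts gives
\[
s^3\Delta^3E(2s)\zeta(t)=\Xi(t)M_s(t)-\int_0^t\Xi'(t-r)\big(M_s(t)-M_s(r)\big)\,\dl r .
\]
As operators from $L^p$ to $L^\infty$,
\[
\|\Xi(u)\|\le Cs^{-d/2p}(1+u/s)^{-2},\qquad \|\Xi'(u)\|\le Cs^{-1-d/2p}(1+u/s)^{-3}.
\]
Also $\|M_s(t)-M_s(r)\|_{L^p}\le(1+(t-r)/s)m_s$. Therefore $\sup_t\|s^3\Delta^3E(2s)\zeta(t)\|\le Cs^{-d/2p}m_s$. Insert this in \eqref{eq:besov} and sum over $s$. The mean $\langle\zeta(t),1\rangle=\langle L(t),1\rangle$ has all moments, uniformly in $t$, by \eqref{eq:A2} and Doob's inequality. We conclude that $\bE\sup_t\|\zeta(t)\|_{C^\alpha}^p<\infty$ whenever $\alpha<\alpha_1-(d+2)/p$. Finally, $\zeta$ is c\`adl\`ag in $H^{-3}$ and bounded in $C^\alpha$, so it is c\`adl\`ag in $C(\bT)$.

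(ii) Put $\mathcal N(f):=\sup_x\|f(x)\|_q$. The Burkholder--Davis--Gundy inequality and \eqref{eq:var} give
\[
\mathcal N(\zeta_I(t))^2\le C\int_{I\cap(0,t]}(t-r)^{\gamma-1}\dl r .
\]
Write $\zeta(t)=E(s)\zeta(t-s)+\zeta_{(t-s,t]}(t)$, where $\zeta=0$ at negative times. For $0<s\le1$ this gives
\[
\mathcal N(D_y\zeta(t))\le C\big(|y|s^{-1/2}+s^{\gamma/2}\big),\qquad \mathcal N(\zeta(t+u)-\zeta(t))\le C\big(u/s+(s+u)^{\gamma/2}\big).
\]
Optimizing in $s$ and applying Kolmogorov's continuity criterion proves the H\"older bound. The same bound holds for $\zeta_I$. The last assertion follows from the inequality
\[
\|f\|\le Cr^\alpha\|f\|_{C^\alpha}+Cr^{-d/q}\|f\|_{L^q},
\]
with $r^\alpha=h^j$ and $q$ large.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKL} A.~Andersson, R.~Kruse, S.~Larsson: Duality in refined Sobolev--Malliavin spaces and weak approximation of SPDE. \emph{Stoch. PDE Anal. Comput.} \textbf{4} (2016) 113--149.
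\bibitem{AL} A.~Andersson, S.~Larsson: Weak convergence for a spatial approximation of the nonlinear stochastic heat equation. \emph{Math. Comp.} \textbf{85} (2016) 1335--1358.
\bibitem{ALi} A.~Andersson, F.~Lindner: Malliavin regularity and weak approximation of semilinear SPDE with L\'evy noise. arXiv:1808.08574.
\bibitem{App} D.~Applebaum: \emph{L\'evy processes and stochastic calculus} (2nd edn). Cambridge University Press, 2009.
\bibitem{BGV} L.~Ba\v nas, B.~Gess, C.~Vieth: Numerical approximation of singular-degenerate parabolic stochastic partial differential equations. \emph{IMA J. Numer. Anal.} \textbf{44} (2024).
\bibitem{BD} C.-E.~Br\'ehier, A.~Debussche: Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient. \emph{J. Math. Pures Appl.} \textbf{119} (2018) 193--254.
\bibitem{BHL} D.~Breit, M.~Hofmanov\'a, S.~Loisel: Space-time approximation of stochastic $p$-Laplace-type systems. \emph{SIAM J. Numer. Anal.} \textbf{59} (2021) 2218--2236.
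\bibitem{BDG} O.~Butkovsky, K.~Dareiotis, M.~Gerencs\'er: Optimal rate of convergence for approximations of SPDEs with non-regular drift. arXiv:2110.06148.
\bibitem{CLW} J.~Cai, Z.~Liu, X.~Wu: Uniform-in-time weak and ergodic error estimates of a nonlinearity-explicit full discretization for superlinear SPDEs driven by multiplicative noise. arXiv:2607.19250.
\bibitem{CHLW} C.~Chen, J.~Hong, Z.~Lei, X.~Wang: Weak convergence orders for a fully discrete approximation of semilinear stochastic PDEs driven by multiplicative Gaussian and Poisson noise. arXiv:2611.13467.
\bibitem{CKL} E.~Cl\'ement, A.~Kohatsu-Higa, D.~Lamberton: A duality approach for the weak approximation of stochastic differential equations. \emph{Ann. Appl. Probab.} \textbf{16} (2006) 1124--1154.
\bibitem{CJK} D.~Conus, A.~Jentzen, R.~Kurniawan: Weak convergence rates of spectral Galerkin approximations for SPDEs with nonlinear diffusion coefficients. \emph{Ann. Appl. Probab.} \textbf{29} (2019) 653--716.
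\bibitem{Deb} A.~Debussche: Weak approximation of stochastic partial differential equations: the nonlinear case. \emph{Math. Comp.} \textbf{80} (2011) 89--117.
\bibitem{DMH} A.~Debussche, S.~De~Moor, M.~Hofmanov\'a: A regularity result for quasilinear stochastic partial differential equations of parabolic type. \emph{SIAM J. Math. Anal.} \textbf{47} (2015) 1590--1614.
\bibitem{GY} S.~Geiss, J.~Ylinen: Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs. \emph{Mem. Amer. Math. Soc.} \textbf{272} (2021).
\bibitem{GM} I.~Gy\"ongy, A.~Millet: Rate of convergence of space time approximations for stochastic evolution equations. \emph{Potential Anal.} \textbf{30} (2009) 29--64.
\bibitem{JS} B.S.~Jovanovi\'c, E.~S\"uli: \emph{Analysis of finite difference schemes.} Springer, 2014.
\bibitem{KLS} M.~Kov\'acs, F.~Lindner, R.L.~Schilling: Weak convergence of finite element approximations of linear stochastic evolution equations with additive L\'evy noise. arXiv:1411.1051.
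\bibitem{Le} K.~L\^e: A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} \textbf{25} (2020).
\bibitem{Lie} G.M.~Lieberman: \emph{Second order parabolic differential equations.} World Scientific, 1996.
\bibitem{OW1} F.~Otto, H.~Weber: H\"older regularity for a non-linear parabolic equation driven by space-time white noise. arXiv:1505.00809.
\bibitem{OW2} F.~Otto, H.~Weber: Quasilinear SPDEs in divergence-form. arXiv:1707.01424.
\bibitem{Tri} H.~Triebel: \emph{Theory of function spaces II.} Birkh\"auser, 1992.
\bibitem{ZZC} M.~Zhang, Y.~Zou, Y.~Cao: Optimal order weak error estimates of a full discretization to stochastic Allen--Cahn equation with Nemytskii type diffusions. arXiv:2611.37354.
\end{thebibliography}
\end{document}
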